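\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{maintheo}{Theorem \ref{t:strong}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\SSS}{\mathcal S_{p,q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of strong convergence to self-similarity\\
for dissipative Maxwell models on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Furioli, Pulvirenti, Terraneo and
Toscani \cite{FPTT} that scaled solutions of the one-dimensional dissipative
Maxwell models converge exponentially fast in $L^1$. It rests on a recursive
inequality for the supremum of the Fourier transform over all times and all
frequencies above a given level. This inequality replaces the time
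discretization of the original proof, as well as the comparison principle and
the barriers used later, and one application of Gronwall's lemma then gives the
convergence. The regularity theorems of \cite{FPTT} follow from the same
inequality in a few lines each. The method also shows that exponential
convergence in $L^1$ requires no regularity of the initial density.
\end{abstract}

\section{Introduction}

The model of Ben-Avraham, Ben-Naim, Lindenberg and Rosas \cite{BBLR} describes
particles on a line which collide at unit rate, a pair of velocities $(v,w)$
being changed into $(pv+qw,\,qv+pw)$, where $0<q\le p$. If we write
$f_c(v)=c^{-1}f(v/c)$, the velocity density solves
\begin{equation}\label{e:f}
\partial_t f=f_p*f_q-f .
\end{equation}
We normalize the initial density by
\begin{equation}\label{e:norm}
f_0\ge0,\qquad \int_\R f_0\dd v=1,\qquad \int_\R vf_0\dd v=0,\qquad
\int_\R v^2f_0\dd v=1 .
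\end{equation}
The second moment at time $t$ is then $e^{-2at}$, with
\[
a=\tfrac12(1-p^2-q^2).
\]
In the dissipative case $a>0$ the solution concentrates at the origin. Its shape
is described by the density $g(v,t)=e^{-at}f(e^{-at}v,t)$, which starts from
$g_0=f_0$ and satisfies \eqref{e:norm} at all times. The Fourier transform
$\hat g(\xi,t)=\int e^{-iv\xi}g(v,t)\dd v$ obeys
\begin{equation}\label{e:g}
\partial_t\hat g(\xi,t)-a\xi\,\partial_\xi\hat g(\xi,t)
=\hat g(p\xi,t)\,\hat g(q\xi,t)-\hat g(\xi,t).
\end{equation}

Pareschi and Toscani \cite{PT} showed that weak convergence of $g(t)$ to a
steady state $g_\infty$ is governed by the sign of
\[
\SSS(\delta)=p^{2+\delta}+q^{2+\delta}-1+(2+\delta)a .
\]
As in \cite{FPTT}, we work throughout under the following hypothesis.
\begin{itemize}
\item[(H)] We have $0<q\le p$ and $p^2+q^2<1$. For some
$\tilde\delta\in(0,1)$, the function $\SSS$ is negative on $(0,\tilde\delta)$.
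The density $g_0$ satisfies \eqref{e:norm} and
$\int|v|^{2+\tilde\delta}g_0\dd v<\infty$.
\end{itemize}
We fix any $\delta\in(0,\tilde\delta)$ and put $\sigma=-\SSS(\delta)$. Note that
$0<\sigma<1$.

To pass from weak to strong convergence one has to control $\hat g$ at high
frequencies, uniformly in time. For elastic Maxwell molecules this was done by
Carlen, Gabetta and Toscani \cite{CGT}. Carlen, Carrillo and Carvalho
\cite{CCC} treated weakly inelastic collisions by estimating the growth of the
Fisher information. Under (H), with no restriction on the inelasticity, the
problem was solved by Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT}; see
\cite{FPTT2} for three dimensions, and \cite{BLM,MT10} for models with random
mixing parameters. The proof in \cite{FPTT} constructs a semi-implicit
discretization of \eqref{e:g}, proves moment bounds and convergence for the
scheme, and propagates an algebraic bound on $\hat g$ along it. Uniform Sobolev
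bounds are deduced next, and are interpolated with the weak convergence.

The closest later work is by Alonso, Bagland, Ca\~nizo, Lods and Throm
\cite{ABCLT}. For $p=q=\frac12$ they avoid the discretization by proving a
comparison principle for \eqref{e:g} and constructing an upper barrier. They
obtain propagation and convergence in Sobolev norms together, for data whose
Fourier transform decays algebraically.

Our argument needs no approximation, comparison principle or barrier. We
consider the function
\[
M(x)=\sup\{|\hat g(\xi,t)|:\ |\xi|\ge x,\ t\ge0\}
\]
and its analogue $M_0$ for the initial datum. Because $a>0$, Duhamel's formula
gives at once
\[
M(x)\le\max\{M_0(x),\,M(px)M(qx)\}.
\]
Both time and the drift have disappeared from this inequality. We shall deduce
from it that $M(x)\to0$ as $x\to\infty$ for every initial density, and strong
convergence requires no rate in this limit.

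The next four statements contain Theorems 1--4 of \cite{FPTT}, numbered as in
the preprint of October 2008. The first concerns algebraic decay. In
\cite{FPTT} its conclusion has a possibly smaller exponent $\nu'$.

\begin{theo}\label{t:alg}
Assume {\rm(H)}, and let $|\hat g_0(\xi)|\le(1+\beta|\xi|)^{-\nu}$ for
$|\xi|>R$, where $\beta,\nu,R>0$. There are $\rho,\beta'>0$ such that, for all
$t\ge0$,
\[
|\hat g(\xi,t)|\le
\begin{cases}
(1+\xi^2/4)^{-1},&|\xi|\le\rho,\\
(1+\beta'|\xi|)^{-\nu},&|\xi|>\rho .
\end{cases}
\]
\end{theo}

The following two concern Gevrey regularity. Let $\lambda\in(0,2)$ be the root
of $p^\lambda+q^\lambda=1$.

\begin{theo}\label{t:steady}
Let $p,q$ be as in {\rm(H)}. Then $g_\infty$ is a smooth function, and there are
$\mu,\rho>0$ such that $|\hat g_\infty(\xi)|\le e^{-\mu|\xi|^\lambda}$ for
$|\xi|>\rho$.
\end{theo}

\begin{theo}\label{t:gev}
Assume {\rm(H)}, and let $|\hat g_0(\xi)|\le e^{-\beta|\xi|^\nu}$ for
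$|\xi|>R$, where $\beta,\nu,R>0$. There are $\rho,\kappa>0$ such that, for all
$t\ge0$,
\[
|\hat g(\xi,t)|\le
\begin{cases}
e^{-\kappa\xi^2},&|\xi|\le\rho,\\
e^{-\kappa|\xi|^{\min(\nu,\lambda)}},&|\xi|>\rho .
\end{cases}
\]
\end{theo}

The main theorem is the fourth.

\begin{theo}\label{t:strong}
Assume {\rm(H)}, and let $g_0\in H^\eta(\R)$ for some $\eta\ge0$. There is an
explicitly computable constant $C$ such that, for all $t\ge0$,
\[
\|g(t)-g_\infty\|_{H^\eta}\le Ce^{-\sigma t},\qquad
\|g(t)-g_\infty\|_{L^1}\le Ce^{-4\sigma t/5}.
\]
\end{theo}

The statement in \cite{FPTT} also requires $\eta>0$ and
$\sqrt{g_0}\in\dot H^\nu$ for some $\nu>0$. By a change of variables, the $L^1$
bound applies equally to the distance between $f(v,t)$ and the self-similar
solution $e^{at}g_\infty(e^{at}v)$. A small addition to the proof removes the
remaining regularity assumption.

\begin{theo}\label{t:rough}
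The $L^1$ estimate of Theorem \ref{t:strong} holds under {\rm(H)} alone.
\end{theo}

Section \ref{s:prel} recalls the only results we import, namely well-posedness
and the weak convergence theorem of \cite{PT}, which are also the starting point
of \cite{FPTT}. The recursive inequality is studied in Section \ref{s:rec}.
Theorems \ref{t:alg}--\ref{t:gev} are derived from it in Sections \ref{s:prop}
and \ref{s:smooth}. Theorem \ref{t:strong} is proved in Section \ref{s:strong},
which can be read directly after Section \ref{s:rec}. Section \ref{s:rough}
deals with rough data.

\section{Preliminary results}\label{s:prel}

For $f_0$ as in \eqref{e:norm}, equation \eqref{e:f} has a unique solution in
$C^1([0,\infty),L^1(\R))$, and it is a centered probability density at every
time \cite{PT}. Put
\[
(P_tu)(\xi)=e^{-t}u(e^{at}\xi),\qquad Q(u,w)(\xi)=u(p\xi)\,w(q\xi).
\]
We integrate $\partial_t(e^t\hat f)=e^tQ(\hat f,\hat f)$ and use
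$\hat g(\xi,t)=\hat f(e^{at}\xi,t)$. This gives Duhamel's formula
\begin{equation}\label{e:duh}
\hat g(t)=P_t\hat g_0+\int_0^tP_{t-s}\,Q(\hat g(s),\hat g(s))\dd s ,
\end{equation}
valid at every $\xi$. For $p=q=\frac12$ this form of the equation is used in
\cite{ABCLT}.

\begin{theo}[Pareschi--Toscani \cite{PT}]\label{t:PT}
Assume {\rm(H)}. Equation \eqref{e:g} has a stationary probability measure
$g_\infty$, depending only on $p$ and $q$, with mean $0$, variance $1$ and a
finite moment of order $2+\delta$, such that
\begin{equation}\label{e:weak}
|\hat g(\xi,t)-\hat g_\infty(\xi)|\le De^{-\sigma t}|\xi|^{2+\delta},
\qquad \xi\in\R,\ t\ge0 .
\end{equation}
Here $D=\sup_{\xi\ne0}|\hat g_0(\xi)-\hat g_\infty(\xi)|/|\xi|^{2+\delta}<\infty$.
\end{theo}

Being stationary, $\hat g_\infty$ satisfies \eqref{e:duh} as well. Estimate
\eqref{e:weak} says nothing about the decay of $\hat g$ or $\hat g_\infty$ at
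infinity. As noticed in \cite{FPTT}, it does control low frequencies. Let
$m=\int|v|^{2+\delta}g_0\dd v\ge1$. Taylor's formula gives
$|\hat g_0(\xi)-1+\xi^2/2|\le m|\xi|^{2+\delta}$, and \eqref{e:weak} gives
$|\hat g(\xi,t)-\hat g_0(\xi)|\le2D|\xi|^{2+\delta}$. Hence, with
$\rho=(4m+8D)^{-1/\delta}<1$,
\begin{equation}\label{e:low}
|\hat g(\xi,t)|\le1-\xi^2/4,\qquad |\xi|\le\rho,\ t\ge0 .
\end{equation}

\section{A recursive inequality}\label{s:rec}

For $x>0$ and $T\ge0$ define
\[
M_T(x)=\sup\{|\hat g(\xi,t)|:\ |\xi|\ge x,\ 0\le t\le T\},\qquad
M(x)=M_\infty(x)=\sup_{T\ge0}M_T(x).
\]
These functions are nonincreasing in $x$ and at most $1$. Since $g_0$ is a
probability density, $|\hat g_0|$ is continuous, is less than $1$ away from the
origin, and vanishes at infinity. Thus $M_0(x)<1$ for $x>0$, and $M_0(x)\to0$ as
$x\to\infty$. In particular
\[
\theta:=\max\{1-q^2\rho^2/4,\ M_0(\rho)\}<1 .
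\]

\begin{lem}\label{l:key}
For $x>0$ and $0\le T\le\infty$,
\begin{equation}\label{e:rec}
M_T(x)\le\max\{M_0(x),\ M_T(px)M_T(qx)\}.
\end{equation}
Moreover $M(q\rho)\le\theta$, and
\begin{equation}\label{e:iter}
M(q^{-n}x)\le\max\{M_0(x),\ \theta^{2^n}\},\qquad x\ge\rho,\ n=0,1,2,\dots
\end{equation}
In particular $M(x)\to0$ as $x\to\infty$.
\end{lem}

\begin{proof}
Let $|\xi|\ge x$ and $t\le T$. The dilation in $P_t$ only increases frequencies,
so \eqref{e:duh} gives
\[
|\hat g(\xi,t)|\le e^{-t}M_0(x)+(1-e^{-t})\,M_T(px)M_T(qx).
\]
This proves \eqref{e:rec}. For finite $T$ it also proves
$M_T(x)\le1-e^{-T}(1-M_0(x))<1$.

Let $T$ be finite and put $z=M_T(q\rho)$. We use \eqref{e:low} for
$q\rho\le|\xi|\le\rho$, and \eqref{e:rec} with $x=\rho$ for $|\xi|\ge\rho$. As
$M_T(p\rho)\le z$, we find
\[
z\le\max\{\theta,\ z^2\}.
\]
Since $z<1$, this forces $z\le\theta$. Letting $T\to\infty$ we get
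$M(q\rho)\le\theta$, and hence \eqref{e:iter} for $n=0$. The general case
follows by induction, because \eqref{e:rec} gives
$M(q^{-n-1}x)\le\max\{M_0(x),\,M(q^{-n}x)^2\}$.
\end{proof}

By \eqref{e:weak} we also have $|\hat g_\infty(\xi)|\le M(|\xi|)$, whatever the
initial datum. Take the standard Gaussian as datum, call $\theta_*<1$ the
corresponding value of $\theta$, and choose $x=q^{-n}$ in \eqref{e:iter}. The
result is
\begin{equation}\label{e:rapid}
|\hat g_\infty(\xi)|\le\max\{\exp(-q^{-2n}/2),\ \theta_*^{2^n}\},
\qquad|\xi|\ge q^{-2n}.
\end{equation}
So $\hat g_\infty$ decays faster than any power, and $g_\infty$ has a smooth
density.

\begin{rem}
Bounding the tail of a characteristic function by its own square is a familiar
device for fixed points of smoothing transformations; see for instance
\cite{Liu}. Taking the supremum in time makes it available for the evolution
problem. The finite horizon $T$ serves to exclude the case $z=1$.
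\end{rem}

\section{Propagation of regularity}\label{s:prop}

Algebraic decay passes from $M_0$ to $M$ as soon as one factor in \eqref{e:rec}
is small.

\begin{proof}[Proof of Theorem \ref{t:alg}]
The bound for $|\xi|\le\rho$ follows from \eqref{e:low}. By Lemma \ref{l:key} we
can choose $X\ge\max\{R,1/\beta\}$ with $M(pX)\le q^\nu$. For $x>X$, inequality
\eqref{e:rec} gives
\[
x^\nu M(x)\le\max\{X^\nu,\ (qx)^\nu M(qx)\},
\]
while $x^\nu M(x)\le X^\nu$ for $x\le X$. Finitely many steps $x\mapsto qx$ lead
from the first range to the second, so $M(x)\le(X/x)^\nu$ for all $x>0$. For
$x\ge\rho$ we also know that $M(x)\le\theta$. A maximum dominates a convex
combination, so
\[
\max\{\theta^{-1/\nu},\,x/X\}\ \ge\
\theta^{1/\nu}\theta^{-1/\nu}+(1-\theta^{1/\nu})\,x/X=1+\beta'x,
\]
where $\beta'=(1-\theta^{1/\nu})/X$. Hence $M(x)\le(1+\beta'x)^{-\nu}$ for
$x\ge\rho$.
\end{proof}

\section{Smoothness of the steady state}\label{s:smooth}

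We treat Gevrey data first and obtain the steady state as a limit. The exponent
$\lambda$ enters in the same way as in \cite{FPTT}, where the scheme of
\cite{MT08} is followed.

\begin{proof}[Proof of Theorem \ref{t:gev}]
Put $\tau=\min(\nu,\lambda)$, so that $p^\tau+q^\tau\ge1$. Let $X=\max\{R,1\}$
and $\kappa=\min\{\frac14,\,\beta,\,X^{-\tau}\log(1/\theta)\}$. In view of
\eqref{e:low}, it suffices to prove that
\[
M(x)\le e^{-\kappa x^\tau},\qquad x\ge q\rho .
\]
This holds on $[q\rho,X]$, where $M\le\theta$. Suppose that it holds on
$[q\rho,Y]$ for some $Y\ge X$, and let $Y<x\le Y/p$. Then $px$ and $qx$ lie in
$[q\rho,Y]$, so \eqref{e:rec} gives
\[
M(x)\le\max\{e^{-\beta x^\nu},\ e^{-\kappa(p^\tau+q^\tau)x^\tau}\}
\le e^{-\kappa x^\tau}.
\]
The bound therefore extends to $[q\rho,Y/p]$. Since $p<1$, it holds for all
$x\ge q\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:steady}]
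Apply Theorem \ref{t:gev} to the standard Gaussian, for which $\nu=2>\lambda$,
and let $t\to\infty$ using \eqref{e:weak}.
\end{proof}

\section{Strong convergence}\label{s:strong}

We come to the main theorem. Its proof uses only Sections \ref{s:prel} and
\ref{s:rec}.

\begin{maintheo}
Assume {\rm(H)}, and let $g_0\in H^\eta(\R)$ for some $\eta\ge0$. There is an
explicitly computable constant $C$ such that, for all $t\ge0$,
\[
\|g(t)-g_\infty\|_{H^\eta}\le Ce^{-\sigma t},\qquad
\|g(t)-g_\infty\|_{L^1}\le Ce^{-4\sigma t/5}.
\]
\end{maintheo}

The loss term absorbs a product in which one factor is uniformly small. This
idea goes back to \cite{CGT}. As in \cite{ABCLT}, we estimate the difference
$g-g_\infty$ directly.

\begin{proof}
Let $h=\hat g-\hat g_\infty$. By \eqref{e:duh},
\begin{equation}\label{e:h}
h(t)=P_th(0)+\int_0^tP_{t-s}\big[Q(h,h)+F\big](s)\dd s,\qquad
F=Q(h,\hat g_\infty)+Q(\hat g_\infty,h).
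\end{equation}
Write $\|u\|^2=\int(1+\xi^2)^\eta|u(\xi)|^2\dd\xi$ and $\Lambda=q^{-\eta-1/2}$.
A change of variables shows that
\begin{equation}\label{e:PQ}
\|P_tu\|\le e^{-t}\|u\|,\qquad
\|Q(u,w)\|,\ \|Q(w,u)\|\le\Lambda\|w\|_\infty\|u\| .
\end{equation}
By \eqref{e:weak},
\[
|F(\xi,t)|\le De^{-\sigma t}|\xi|^{2+\delta}
\big(|\hat g_\infty(p\xi)|+|\hat g_\infty(q\xi)|\big),
\]
so \eqref{e:rapid} gives $\|F(t)\|\le Be^{-\sigma t}$ for a finite constant $B$.

Put $\eps=(1-\sigma)/2$, and use Lemma \ref{l:key} to choose $X$ with
$2\Lambda M(X)\le\eps$. We bound $|h|$ by $2M(X)$ for $|\xi|\ge X$, and by
\eqref{e:weak} for $|\xi|\le X$. With $A=\Lambda DX^{2+\delta}$, this yields
\[
\Lambda\|h(t)\|_\infty\le\eps+Ae^{-\sigma t}.
\]
Taking norms in \eqref{e:h}, we see that $y(t)=\|h(t)\|$ satisfies
\begin{equation}\label{e:gron}
y(t)\le e^{-t}y(0)+\int_0^te^{-(t-s)}
\big[(\eps+Ae^{-\sigma s})\,y(s)+Be^{-\sigma s}\big]\dd s .
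\end{equation}
Apply Gronwall's lemma to $e^ty(t)$. Since $1-\eps=\sigma+\eps$, we get
\begin{equation}\label{e:final}
y(t)\le e^{A/\sigma}e^{-(\sigma+\eps)t}
\Big(y(0)+B\int_0^te^{\eps s}\dd s\Big)
\le e^{A/\sigma}\Big(y(0)+\frac B\eps\Big)e^{-\sigma t}.
\end{equation}
It is not necessary to know beforehand that $y(t)$ is finite. Indeed, restrict
the integral defining the norm at time $t$ to $|\xi|\le Ne^{-at}$. The resulting
function of $t$ is bounded, and it still satisfies \eqref{e:gron} because
$p,q<1$. We obtain \eqref{e:final} for it and let $N\to\infty$. This proves the
$H^\eta$ estimate.

Both $g(t)$ and $g_\infty$ have second moment $1$. By the Cauchy--Schwarz
inequality on $|v|\le L$ and Chebyshev's inequality on $|v|>L$,
\begin{equation}\label{e:L1}
\|g(t)-g_\infty\|_{L^1}\le\sqrt{2L}\,\|g(t)-g_\infty\|_{L^2}+2L^{-2}.
\end{equation}
The choice $L=e^{2\sigma t/5}$ completes the proof.
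\end{proof}

\begin{rem}
The constant can be read from \eqref{e:final}, with $B$ given by
\eqref{e:rapid} and $X$ by \eqref{e:iter}. It depends on the datum only through
$m$, $D$, $\|g_0\|_{H^\eta}$ and the function $M_0$. Under the extra hypothesis
$\sqrt{g_0}\in\dot H^\nu$ of \cite{FPTT}, the dependence on $M_0$ can be
expressed by a norm, because
\[
M_0(x)\le2^\nu x^{-\nu}\,\big\||\xi|^\nu\widehat{\sqrt{g_0}}\big\|_{L^2},
\qquad
1-M_0(\rho)^2\ge4^{-n}\big(1-M_0(2^n\rho)^2\big).
\]
The first bound is the Cauchy--Schwarz inequality applied to
$2\pi\hat g_0=\widehat{\sqrt{g_0}}*\widehat{\sqrt{g_0}}$, as in
\cite{CCC,FPTT}. The second follows from $1-\cos2x\le4(1-\cos x)$, since
$|\hat g_0|^2$ is the cosine transform of a probability density.
\end{rem}

\section{Rough data and open questions}\label{s:rough}

We split the solution into a square integrable part and a part of exponentially
small mass. Splittings of this kind go back to Prokhorov's local limit theorem
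\cite{Pro}; for the Boltzmann equation see \cite{CCG,MV}.

\begin{proof}[Proof of Theorem \ref{t:rough}]
Let $b_0=g_0-\min(g_0,1)$. Its mass $\omega_0$ is less than $1$, and
$g_0-b_0\in L^2$. In the velocity variable, $P_t$ and $Q$ preserve positivity.
The Picard iterates of \eqref{e:duh} with datum $b_0$, started from zero,
therefore increase and stay below $g$. Their limit $b$ satisfies $0\le b\le g$,
and $\hat b$ solves \eqref{e:duh} with datum $\hat b_0$. At $\xi=0$ this says
that the mass $\omega(t)$ of $b(t)$ solves $\omega'=\omega^2-\omega$. Hence
\[
\|\hat b(t)\|_\infty=\omega(t)=\frac{\omega_0}{\omega_0+(1-\omega_0)e^t}
\le\frac{e^{-t}}{1-\omega_0}.
\]

Take $\eta=0$ in Section \ref{s:strong}. The bounds found there for $\|F\|$ and
$\|h\|_\infty$ used only (H). The function $k=h-\hat b$ has $k(0)\in L^2$, and
by \eqref{e:h}
\[
k(t)=P_tk(0)+\int_0^tP_{t-s}\big[Q(k,h)+Q(\hat b,k)+F\big](s)\dd s .
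\]
By \eqref{e:PQ}, the function $y(t)=\|k(t)\|$ and its truncations satisfy
\eqref{e:gron} with $A+\Lambda/(1-\omega_0)$ in place of $A$. Thus
$\|g(t)-b(t)-g_\infty\|_{L^2}\le Ce^{-\sigma t}$. Since $0\le g-b\le g$,
inequality \eqref{e:L1} holds with $g-b$ in place of $g$, and so
\[
\|g(t)-g_\infty\|_{L^1}\le\omega(t)+C\sqrt{2L}\,e^{-\sigma t}+2L^{-2}.
\]
We conclude by taking $L=e^{2\sigma t/5}$ again.
\end{proof}

Theorem \ref{t:rough} cannot be extended to all initial measures, since a purely
atomic datum gives a purely atomic solution. Two questions are not addressed
here. One is the optimal rate in $L^1$: the factor $4/5$ comes only from
\eqref{e:L1}, and we do not claim that it is sharp. The other is the energy
producing case $p^2+q^2>1$. There $P_t$ samples lower frequencies, and the proof
of \eqref{e:rec} does not apply.

\end{document}
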